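\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Da}{\Delta_\alpha\theta}
\newcommand{\Dc}{\Delta^{\rm circ}}
\newcommand{\Dr}{\Delta^{\rm rad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\begin{frontmatter}

\title{The absolute monotonicity of the apsidal angle in power-law potential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an attractive central force proportional to $r^{-(\al+1)}$, $\al<2$, the apsidal angle is known to be a monotonic function of the eccentricity. This paper determines the signs of the higher derivatives.

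We prove that for $-2<\al<2$, $\al\neq1$, every derivative of the apsidal angle with respect to the eccentricity has the sign of $\al-1$. The range is optimal, since for $\al<-2$ the second derivative changes sign. We also prove that the derivatives with respect to the angular momentum alternate in sign exactly when $-2<\al<1$, and that the alternation extends to the other exponents, Bertrand's two excepted, if the angular momentum is replaced by an explicit power of it.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A bounded orbit of a central force passes alternately through a pericentre and an apocentre, and the angle swept from one to the other is the apsidal angle. Newton computed it for nearly circular orbits. Bertrand \cite{Bertrand} showed that the inverse square law and the linear law are the only ones for which all bounded orbits close. For any other power law the angle changes from orbit to orbit, and its variation governs the existence of closed orbits and their persistence under perturbation, see for instance \cite{BDF}.

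Consider the attractive force of magnitude $r^{-(\al+1)}$, $\al<2$. Let $V_\al(r)=r^{-\al}/\al$ for $\al\ne0$ and $V_0(r)=-\log r$. A bounded orbit with energy $E$ and angular momentum $\ell\in(0,\ell_{max})$, where $\ell_{max}=\ell_{max}(E)$ corresponds to circular motion, has apsidal angle
\begin{equation}\label{eq:angle}
\Da=\int_{r_-}^{r_+}\frac{\ell\,dr}{r^2\sqrt{2(E+V_\al(r))-\ell^2/r^2}},
\end{equation}
$r_\pm$ being the zeros of the radicand. By scaling, $\Da$ depends only on the eccentricity $e=(r_+-r_-)/(r_++r_-)$, or equivalently on $L=\ell/\ell_{max}$. Its limits as $e\to0$ and $e\to1$ are, see \cite{TT} and \cite[Section 3]{Castelli},
\begin{equation}\label{eq:limits}
\Dc=\frac{\pi}{\sqrt{2-\al}},\qquad \Dr=\frac{\pi}{2-\max\{\al,0\}}.
\end{equation}

Castelli proved that $\partial\Da/\partial e<0$ for $\al=0$ \cite{CastelliLog} and then, with the help of interval arithmetic, for $-2<\al<1$ \cite{Castelli}. Rojas \cite{Rojas} used Schaaf's criterion to recover part of this range and to show that the derivative is positive for $\al<-2$ and for $1<\al<2$. The same integral occurs in Andrews' classification of self-similar curves \cite{Andrews}. A two-parameter extension of it was studied by Li and Wan \cite{LiWan}, and Tao \cite{Tao} has recently found all its regions of monotonicity. The sign of the first derivative is thus completely known.

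Much less is known about the next derivatives. The expansion for $\al$ close to $1$ in \cite{Valluri} begins with coefficients of one sign, and the work \cite{GMN} on related oscillators gives conditions for the logarithm of the period to be convex in the logarithm of the energy. We have found no proof, for the apsidal angle, even of concavity or convexity in $e$. Our purpose is to settle the question at all orders.

\begin{theorem}\label{theo:ecc}
For any $\al\in(-2,2)$, $\al\neq1$, there are numbers $c_n=c_n(\al)>0$ such that
\begin{equation}\label{eq:series}
\Da=\frac{\pi}{\sqrt{2-\al}}+(\al-1)\sum_{n\geq1}c_n\,e^{2n},\qquad 0<e<1 .
\end{equation}
In particular
$$
(\al-1)\,\frac{\partial^n\Da}{\partial e^n}>0\qquad\text{for all } n\geq1,\ e\in(0,1).
$$
The $c_n$ have the form $\int_{[0,1]}t^{n-1}d\mu(t)$, with $\mu$ a positive measure, if and only if $\al\geq-1$. For any $\al<-2$, instead, $\partial^2\Da/\partial e^2$ changes sign in $(0,1)$.
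\end{theorem}

\begin{theorem}\label{theo:mom}
Let $\al<2$, $\al\neq-2,1$, and $\gamma=\max\{1,\frac{\al}{2-\al},-\frac\al2\}$. There is a finite positive measure $\nu\neq0$ on $(0,\infty)$ such that
\begin{equation}\label{eq:bernstein}
\Da=\Dr+(1-\al)(2+\al)\int\frac{L^\gamma}{L^\gamma+t}\,d\nu(t),\qquad 0<L<1 .
\end{equation}
In particular, for $\al\in(-2,1)$ and at fixed energy,
$$
(-1)^{n-1}\frac{\partial^n\Da}{\partial \ell^n}>0\qquad\text{for all } n\geq1,\ \ell\in(0,\ell_{max}).
$$
For $\al\notin[-2,1]$ the first three derivatives with respect to $\ell$ do not have constant alternating signs on $(0,\ell_{max})$.
\end{theorem}

The main theorem of \cite{Castelli} is the case $n=1$, $\al\in(-2,1)$ of either statement. By \eqref{eq:series}, every Taylor polynomial of $\Da$ at $e=0$ is a one-sided bound valid for all eccentricities. Moreover, we obtain the estimate
$$
\frac{\pi(\al+2)}{24\sqrt{2-\al}}\;e^2<\frac{\Da-\Dc}{\al-1}<\frac{\Dr-\Dc}{\al-1}\;e^2 ,\qquad \al\in(-2,2)\setminus\{1\},
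$$
in which both constants are optimal.

The proofs have three steps and use no computer. First, we show that the apsidal angle solves a linear integral equation, which continues it to complex values of the parameter. Second, a maximum principle gives the sign of the imaginary part of the continuation. This yields Theorem \ref{theo:mom}, and Theorem \ref{theo:ecc} for $\al\geq-1$. For $-2<\al<-1$ the continuation has non-real singularities in the variable $e^2$. The third step shows that they lie far enough from the origin for the first three coefficients to control all the others.

Some ingredients have precedents. The Mellin transform was applied to the apsidal angle by Touma and Tremaine \cite{TT}, and a quotient of Gamma functions equivalent to \eqref{eq:mellin} appears in \cite{Tao}. Integral equations of the type \eqref{eq:WH} arise for WKB actions as linearised Destri--de Vega equations, see \cite{CM}. The representation used in Lemma \ref{lem:cheb} is a variant of Robertson's formula for typically real functions \cite{Robertson}.

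\section{The reduced integral and an equation for the apsidal angle}

Unless otherwise stated $\al\neq-2,0,1$; the logarithmic potential will be obtained as a limit. We write $\ee^x$ for the exponential and $\sinc x=\sin x/x$. Set
$$
N=2-\min\{\al,0\},\qquad p=|\al|/N,\qquad q=1-p,\qquad \w=2\pi p .
$$
Then $p\in(0,1)$, $p\ne\frac12$, and $p<\frac12$ exactly when $-2<\al<1$. Define
$$
W(x)=q\,\ee^{px}+p\,\ee^{-qx},\qquad f(x,z)=\frac{\ee^{qx}}{p}\big(W(x)-z\big)=1+\frac{q\,\ee^x-z\,\ee^{qx}}{p}.
$$
On the real line $W$ is convex, with minimum $W(0)=1$. For $z>1$ let $x_-<x_+$ be the real roots of $W(x)=z$ and put
$$
T(z)=\int_{x_-}^{x_+}\frac{dx}{\sqrt{-f(x,z)}} .
$$
We have $2r^2(E+V_\al)=C_1r^{qN}-C_2r^N$, with $C_1,C_2>0$ independent of $\ell$. The substitution $C_2r^N/\ell^2=(q/p)\ee^x$ turns \eqref{eq:angle} into $T(z)/N$, with $z$ proportional to $\ell^{-2p}$. Since $z=1$ for the circular orbit,
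\begin{equation}\label{eq:reduction}
\Da=T(z)/N,\qquad z=L^{-2p}.
\end{equation}
By \eqref{eq:limits}, $T$ is bounded on $(1,\infty)$.

The half-width $d=(x_+-x_-)/2$ equals $N\artanh e$. Solving $W(x_+)=W(x_-)$ and writing $S(d)=\sinh d/d$, we find
\begin{equation}\label{eq:param}
x_\pm=\pm d+\log\frac{S(qd)}{S(pd)},\qquad z=W(x_\pm)=\frac{S(d)}{S(pd)^p\,S(qd)^q}.
\end{equation}
For $\al<0$ we put $k=-\al$, $\kappa=k/2=p/q$ and $R=\ee^{qd}=(1+e)/(1-e)$. Then \eqref{eq:param} reads
\begin{equation}\label{eq:R}
\ee^{x_+}=\kappa\,\frac{R^2-1}{1-R^{-k}},\qquad z=p^pq^qR^{2p}\,\frac{1-R^{-k-2}}{(1-R^{-k})^p(1-R^{-2})^q}.
\end{equation}

\begin{lemma}\label{lem:roots}
If $z\geq1$, the equation $W(x)=z$ has no root with $0<|\Im x|\leq2\pi$.
\end{lemma}
\proof
Let $x=\xi+i\eta$ be a root with $0<\eta\leq2\pi$, and set $P=q\ee^{p\xi}$, $Q=p\ee^{-q\xi}$. From $P\ee^{ip\eta}+Q\ee^{-iq\eta}=z$ we get
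$$
P\sin\eta=z\sin q\eta,\qquad Q\sin\eta=z\sin p\eta .
$$
If $\eta\geq\pi$, both $p\eta$ and $q\eta$ must be at least $\pi$, which is impossible for $p\ne\frac12$. If $\eta<\pi$, the identity $P^qQ^p=q^qp^p$ gives $z=\sinc\eta\,(\sinc q\eta)^{-q}(\sinc p\eta)^{-p}<1$.
\qed

\begin{proposition}
For any $z>1$,
\begin{equation}\label{eq:WH}
T(z)=2\pi-\int_1^\infty K\Big(\frac zt\Big)T(t)\,\frac{dt}{t},\qquad K(x)=\frac1\pi\,\frac{x\sin\w}{1-2x\cos\w+x^2}.
\end{equation}
\end{proposition}
\proof
By Lemma \ref{lem:roots}, $f(\cdot,z)^{-1/2}$ has a holomorphic branch in the strip $0<\Im x<2\pi$ which tends to $1$ as $\Re x\to-\infty$. It decays exponentially as $\Re x\to+\infty$. On the real axis it equals $i|f|^{-1/2}$ between $x_-$ and $x_+$ and is real elsewhere. On the upper side $f(x+2\pi i,z)=f(x,\zeta)$ with $\zeta=z\ee^{-i\w}$, and the branch is the principal one. Apply Cauchy's theorem to long rectangles and take imaginary parts. The left side contributes $2\pi$, so that
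$$
T(z)=2\pi+\int_{-\infty}^\infty\Im f(x,\zeta)^{-1/2}\,dx .
$$
Now use
$$
(W-\zeta)^{-1/2}=\frac1\pi\int_W^\infty\frac{dt}{(t-\zeta)\sqrt{t-W}}.
$$
Since $\Im(t-\zeta)^{-1}$ has constant sign, the order of integration can be exchanged. The integral in $x$ becomes $\frac1\pi\int_1^\infty T(t)\Im(t-\zeta)^{-1}dt$, which gives \eqref{eq:WH}.
\qed

From now on \eqref{eq:WH} is used to define $T$ on $(0,\infty)$. There $T$ is analytic, and both $T(z)$ and $zT'(z)$ are bounded, because $K$ and $xK'$ are integrable with respect to $dx/x$.

\section{Asymptotic expansions of the apsidal angle}

For $\Re\sigma>0$, exchanging the integrals and evaluating two Beta functions gives
\begin{align}
F(\sigma):=\int_1^\infty T(t)\,t^{-\sigma-1}dt&=\sqrt p\,B\big(\sigma+\tfrac12,\tfrac12\big)\int_{-\infty}^\infty\ee^{-qx/2}\,W(x)^{-\sigma-1/2}dx\notag\\
&=\sqrt\pi\,(p^pq^q)^{-\sigma}\,\frac{\Gamma(q\sigma)\,\Gamma(p\sigma+\frac12)}{\Gamma(\sigma+1)}.\label{eq:mellin}
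\end{align}

The fixed end-point formula of \cite[Section 2]{Castelli} shows that $\Da$ is jointly analytic in $(\al,e)$ near $e=0$, the value $\al=0$ included. Hence an expansion of the form \eqref{eq:series} holds for small $e$, with coefficients that are analytic in $\al$. With $\eps=\al+2$, the first three are given by
\begin{equation}\label{eq:c123}
\begin{gathered}
c_1=\frac{\pi\eps}{24\sqrt{2-\al}},\qquad \frac{c_2}{c_1}=\frac{\eps(87-13\eps)}{288},\\
\frac{c_3}{c_1}=\frac{\eps\,(5184+8397\eps-2934\eps^2+253\eps^3)}{103680}.
\end{gathered}
\end{equation}
They are derived from \eqref{eq:mellin} in Section \ref{sec:coeff}. Note that $c_1,c_2>0$ for $|\al|<2$.

The behaviour of almost radial orbits will show that our ranges of $\al$ cannot be enlarged.

\begin{lemma}\label{lem:radial}
If $\al\notin[-2,1]$, there is $c>0$ such that $\Da=\Dr-cL+o(L^2)$ as $L\to0$.
\end{lemma}
\proof
Here $p>\frac12$. For $|\Re\sigma|<1$ one has the classical integral
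\begin{equation}\label{eq:Khat}
\widehat K(\sigma):=\int_0^\infty K(x)\,x^{-\sigma-1}dx=\frac{\sin(\pi-\w)\sigma}{\sin\pi\sigma}.
\end{equation}
Mellin inversion in \eqref{eq:WH} gives
$$
T(z)=2\pi-\frac1{2\pi i}\int_{\Re\sigma=1/2}F(\sigma)\widehat K(\sigma)z^\sigma d\sigma .
$$
The integrand decays exponentially in vertical strips, and the poles of $\widehat K$ at the negative integers are cancelled by $1/\Gamma(\sigma+1)$. Move the line slightly to the left of $\Re\sigma=-1/p$. Since $q<p$, the only poles crossed are $0$ and $\sigma_0=-1/(2p)$, both simple. The residue of $F\widehat K$ at $\sigma_0$ is positive, because $\widehat K(\sigma_0)=-1$ and $\Gamma(q\sigma_0)<0<\Gamma(\sigma_0+1)$. As $z^{\sigma_0}=L$, the claim follows.
\qed

\section{Preliminary results in the complex domain}

We use three standard facts. The first two are forms of the Nevanlinna representation, see \cite[Chapters 6 and 7]{SSV}. The third is the Phragm\'en--Lindel\"of principle.

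\begin{itemize}
\item[(a)] Let $g$ be holomorphic in $\C\setminus(-\infty,0]$, real and bounded on $(0,\infty)$, with $\Im g\geq0$ in the upper half-plane. Then $g(\lambda)=g(0^+)+\int\frac{\lambda}{\lambda+t}\,d\nu(t)$ for a finite positive measure $\nu$ on $(0,\infty)$.
\item[(b)] Let $g$ be holomorphic outside a compact real interval $I$, real on the rest of the real axis, with $g(\infty)=0$ and $\Im g\geq0$ in the lower half-plane. Then $g(x)=\int_I\frac{d\mu(t)}{x-t}$ for a finite positive measure $\mu$.
\item[(c)] Let a function be superharmonic and bounded below in an open subset of a strip. If its lower limit is nonnegative at all but finitely many boundary points, $\infty$ being counted among them, then it is nonnegative.
\end{itemize}

Introduce
$$
\Phi(\zeta)=\frac1\pi\int_1^\infty T(t)\Big(\frac1{t-\zeta}-\frac1t\Big)dt,\qquad \zeta\in\C\setminus[1,\infty).
$$
Equation \eqref{eq:WH} can be written as
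\begin{equation}\label{eq:cont}
T(z)=2\pi-\frac{\Phi(z\ee^{i\w})-\Phi(z\ee^{-i\w})}{2i}.
\end{equation}
This extends $T$ holomorphically to the complement of the ray $\Lambda=\{t\ee^{i\w}:t\geq1\}$ and of its conjugate $\bar\Lambda$. The extension is real on the whole real axis, and $T(0)=2\pi$. Since $\Phi(t+i0)-\Phi(t-i0)=2iT(t)$, near any point $t\ee^{i\w}$ with $t>1$ the following rule holds:
\begin{equation}\label{eq:jump}
T(z)-T(z\ee^{-i\w}),\ \ \arg z>\w,\qquad\text{continues}\qquad T(z),\ \ \arg z<\w .
\end{equation}

Let $m$ be the measure $T'(t)\,dt$ on $(1,\infty)$ together with a mass $T(1)$ at $t=1$. Integration by parts gives $\Phi(\zeta)=-\frac1\pi\int\log(1-\zeta/t)\,dm(t)$. Therefore
\begin{equation}\label{eq:green}
H(z):=-\Im T(z)=\frac1{2\pi}\int G(z,t\ee^{i\w})\,dm(t),\qquad G(z,\zeta)=\log\Big|\frac{z-\bar\zeta}{z-\zeta}\Big| .
\end{equation}
As $|T'(t)|\leq C/t$, in the upper half-plane $H$ differs from $\frac{T(1)}{2\pi}G(z,\ee^{i\w})$ by a bounded continuous function.

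Write $z=\ee^{s+i\vartheta}$. For $p<\frac12$ let $G_*(s,\vartheta)$ be the Green function of the strip $\w/2<\vartheta<\pi$ with pole at $(0,\w)$. It is normalised so that its Laplacian is $-2\pi$ times the Dirac mass.

\begin{proposition}\label{prop:sign}
In the upper half-plane, $H<0$ if $p>\frac12$ and $H>0$ if $p<\frac12$. In the latter case
\begin{equation}\label{eq:bounds}
H\leq\frac{T(1)}{2\pi}\,G(z,\ee^{i\w})\ \text{ for } 0<\vartheta<\pi,\qquad H\geq\frac{T(1)}{2\pi}\,G_*\ \text{ for }\w\leq\vartheta<\pi .
\end{equation}
\end{proposition}
\proof
Let $p>\frac12$, so that $K<0$. On $(1,\infty)$, equation \eqref{eq:WH} reads $T=2\pi+\mathcal KT$ with
$$
\mathcal Kg(z)=\int_0^z|K(x)|\,g(z/x)\,\frac{dx}{x}.
$$
By \eqref{eq:Khat} at $\sigma=0$, the operator $\mathcal K$ has norm at most $2p-1<1$ on bounded functions. It also preserves the nonnegative nondecreasing ones. Hence $T=2\pi\sum_{n\geq0}\mathcal K^n1$ is nondecreasing and $m\geq0$. Since $\Im\ee^{i\w}<0$, formula \eqref{eq:green} gives $H<0$.

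Let now $p<\frac12$ and set $j(s)=\ee^sT'(\ee^s)$. The function $K$ increases on $(0,1)$, so \eqref{eq:WH} gives $j(s)<0$ for $s<0$. By \eqref{eq:green}, in the strip $0<\vartheta<\pi$ the measure $-\nabla^2H$ consists of a mass $T(1)$ at $(0,\w)$ and of the density $j(s)\,ds$ on the half-line $\{s>0,\ \vartheta=\w\}$. By the Cauchy--Riemann equations, $H(s,0)=0$ and $\partial_\vartheta H(s,0)=-j(s)$ for all real $s$. Define
$$
\widetilde H(s,\vartheta)=\begin{cases}H(s,\vartheta)-H(s,\w-\vartheta),&\w/2\leq\vartheta\leq\w,\\ H(s,\vartheta),&\w\leq\vartheta\leq\pi .\end{cases}
$$
The reflected term adds to $-\nabla^2H$ the density $-j(s)\,ds$ on the whole line $\vartheta=\w$. So $-\nabla^2\widetilde H$ consists of the mass $T(1)$ at $(0,\w)$ and of the positive density $-j(s)\,ds$ on $\{s<0,\ \vartheta=\w\}$. Thus $\widetilde H-\frac{T(1)}{2\pi}G_*$ is bounded and superharmonic, and it vanishes for $\vartheta=\w/2$ and $\vartheta=\pi$. By (c) it is nonnegative, which is the second inequality in \eqref{eq:bounds}.

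In particular $H>0$ on the line $\vartheta=\w$, and (c) gives $H>0$ for $0<\vartheta<\w$ as well. It follows that $j\leq0$ everywhere. The first inequality in \eqref{eq:bounds} is then a consequence of \eqref{eq:green}.
\qed

\section{Proof of the complete monotonicity in the angular momentum}

\noindent{\it Proof of Theorem \ref{theo:mom}.}
Let $\al\neq0$ and $\lambda=L^\gamma$. Since $\gamma=\max\{1,p/q\}$, we have $z=\lambda^{-2\min\{p,q\}}$. The domain $\C\setminus(-\infty,0]$ is mapped into the sector $|\arg z|<2\pi\min\{p,q\}$, which avoids $\Lambda\cup\bar\Lambda$, and the upper half-plane is mapped into the lower one. By Proposition \ref{prop:sign}, the function $(1-2p)T(z)$ of $\lambda$ satisfies the assumptions of (a). As $1-2p$ has the sign of $(1-\al)(2+\al)$, we obtain \eqref{eq:bernstein}.

Replacing $V_\al$ by $V_\al-1/\al$ shows that, for fixed $L$, $\Da$ is continuous at $\al=0$. As $\al\to0$ the measures $\nu$ have bounded mass, since $T(0)=2\pi$. A weak limit on $[0,\infty]$ gives \eqref{eq:bernstein} for $\al=0$. Indeed a mass at $\infty$ does not contribute, and a mass at $0$ is excluded by \eqref{eq:limits}. In all cases $\nu\neq0$ because $c_1\neq0$, and the signs of the derivatives follow by differentiating under the integral.

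Finally let $\al\notin[-2,1]$. The first derivative in $L$ is negative by \eqref{eq:bernstein}. If the second were positive and the third negative on $(0,1)$, the second would be bounded below by a positive constant near $L=0$. This contradicts Lemma \ref{lem:radial}.
\qed

\section{Proof of the absolute monotonicity for $\al\geq-1$}

Let $|\al|<2$ and $u=e^2$. The functions \eqref{eq:param} are holomorphic in the strip $|\Im d|<N\pi/2$, where $S(pd)$ and $S(qd)$ do not vanish. Being even in $d$, the function $z$ is holomorphic in $u\in\C\setminus[1,\infty)$, and it is real for $u<1$. Thus $T(z)/N$ continues $\Da$ along the interval $u<1$. The half-plane $\Im u>0$ corresponds to the half-strip
$$
\Sigma=\{d:\ \Re d>0,\ 0<\Im d<N\pi/2\}.
$$

For $\Re d>0$, $\Im d>0$ let $A(d)=\arg S(d)$, with the branch that vanishes on the real axis. The product $S(d)=\prod_{n\geq1}(1+d^2/\pi^2n^2)$ shows that $A(td)$ is positive and increasing in $t>0$. Moreover $A(d)<\Im d$, because $\ee^{-d}S(d)=\int_0^1\ee^{-2td}dt$ has negative imaginary part. From \eqref{eq:param} we infer that, in $\Sigma$,
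\begin{equation}\label{eq:args}
0<\arg z<\Im d,\qquad 0<\pm\Im x_\pm<2\Im d .
\end{equation}

For $\al<0$ put $\delta=\pi(1-\kappa)$ and $b(x)=-\arg(1-x\ee^{2i\delta})$, $0\leq x\le1$. The top side of $\Sigma$ is $qd=\xi+i\pi$, $\xi>0$, and there \eqref{eq:R} gives
\begin{equation}\label{eq:top}
\Im x_+=2\pi+b(\ee^{-k\xi}),\qquad \arg z=\w+\varphi,\quad \varphi=p\,b(\ee^{-k\xi})-b(\ee^{-(k+2)\xi}).
\end{equation}
On the other two sides $\arg z$ is $0$ or $\pi$, except at the points $i\pi$ and $i\pi/q$. Hence, by (c) and the strong maximum principle,
\begin{equation}\label{eq:half}
\text{if $\w+\varphi\leq\pi$ for all $\xi>0$, then $0<\arg z<\pi$ in $\Sigma$.}
\end{equation}

Finally, $W(x+2\pi i)=\ee^{i\w}W(x)$. So Lemma \ref{lem:roots} implies
\begin{equation}\label{eq:avoid}
0<\Im x_+<2\pi\ \Rightarrow\ z\notin\Lambda,\qquad -2\pi<\Im x_-<0\ \Rightarrow\ z\notin\bar\Lambda .
\end{equation}

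\begin{proposition}\label{prop:moment}
For $\al\in[-1,2)$, $\al\neq1$, the value $\al=0$ included, there is a positive measure $\mu$ such that $c_n=\int_{[0,1]}t^{n-1}d\mu(t)>0$ for all $n\geq1$, and \eqref{eq:series} holds.
\end{proposition}
\proof
We claim that, for $\al\neq0$ and $d\in\Sigma$, the point $z$ lies in the upper half-plane and off $\Lambda\cup\bar\Lambda$. For $\al>0$ we have $\Im d<\pi$, and the claim follows from \eqref{eq:args} and \eqref{eq:avoid}.

Let $0<k\leq1$. Then $\frac\pi2-\delta\leq b\leq0$, so $\w+\varphi\leq\pi k+\frac\pi2(1-k)\leq\pi$ and \eqref{eq:half} applies. Only $\Lambda$ lies in the upper half-plane. In $\Sigma$ we have $|R|>1$ and $0<\arg R<\pi$, whence $\arg(R^2-1)<2\pi$ and $\arg(1-R^{-k})>0$. By \eqref{eq:R}, $\Im x_+<2\pi$, and \eqref{eq:avoid} completes the proof of the claim.

Therefore $g(u)=(T(z)/N-\Dc)/(\al-1)$ is holomorphic in $\C\setminus[1,\infty)$ and vanishes at $0$. By Proposition \ref{prop:sign}, $\Im g>0$ when $\Im u>0$. Fact (b) in the variable $1/u$ gives
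$$
g(u)=\int_{[0,1]}\frac{u\,d\mu(t)}{1-tu}.
$$
The mass of $\mu$ is $c_1$, so this representation passes to the limit $\al\to0$. Since $c_2>0$, the measure $\mu$ is not concentrated at $0$, and all its moments are positive.
\qed

\section{Proof of the absolute monotonicity for $-2<\al<-1$}

In this section $0<\eps<1$, $\frac13<p<\frac12<q<\frac23$ and $\delta=\pi\eps/2<\pi/2$. Now $b>0$, so by \eqref{eq:top} the function
$$
y=x_+-2\pi i,\qquad W(y)=z\ee^{-i\w},
$$
has positive imaginary part on the top side of $\Sigma$. On the other two sides $\Im y=\Im d-2\pi<0$. The continuation must therefore cross $\Lambda$. We carry it out only in the disc $|u|<\rho$, where
$$
\rho=\sqrt{\frac{60}{\eps(1+\eps)}}>1 .
$$

\subsection{Continuation to a slit disc}

Two elementary estimates are needed. Their proofs are in Sections \ref{sec:top} and \ref{sec:disc}.

\begin{lemma}\label{lem:top}
Let $z=\ee^{s+i(\w+\varphi)}$ correspond to a point of the top side of $\Sigma$ with $\varphi>0$. Then $\varphi<\pi-\w$ and $G_*(s,\w+\varphi)\geq G(\ee^{s+i\varphi},\ee^{i\w})$.
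\end{lemma}

\begin{lemma}\label{lem:disc}
If $d\in\Sigma$, $|u|<\rho$ and $\Im y\geq0$, then $\Im y<\pi/2$ and $\Re y>0$.
\end{lemma}

By Lemma \ref{lem:top} and \eqref{eq:half}, $0<\arg z<\pi$ in $\Sigma$.

\begin{proposition}\label{prop:disc}
As a function of $u$, $\Da$ extends holomorphically to $\{|u|<\rho\}\setminus[1,\rho)$. The extension is real on $(-\rho,1)$, and its imaginary part is nonpositive for $\Im u>0$.
\end{proposition}
\proof
We first show that $h=H(z)-H(z\ee^{-i\w})$ is nonnegative in the open set
$$
\mathcal O=\{d\in\Sigma:\ \Im y>0,\ \arg z>\w\}.
$$
In $\mathcal O$ we have $0<\arg(z\ee^{-i\w})<\pi-\w<\w$. So $h$ is harmonic, and it is bounded below by Proposition \ref{prop:sign}. Apart from $i\pi/q$ and $\infty$, the boundary points of $\mathcal O$ lie in $\Sigma$ or on its top side. Since $\Im y=0$ implies $z\in\Lambda$, they are of two kinds. At those where $\arg z=\w$, the term $H(z\ee^{-i\w})$ vanishes, so the lower limit of $h$ is nonnegative. The others lie on the top side and have $\varphi>0$. There $h\geq0$ by \eqref{eq:bounds} and Lemma \ref{lem:top}. Hence $h\geq0$ in $\mathcal O$ by (c).

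In the half-disc $|u|<\rho$, $\Im u>0$ define
$$
\widetilde T=\begin{cases}T(z)&\text{if }\Im y<0,\\ T(z)-T(z\ee^{-i\w})&\text{if }\Im y>0 .\end{cases}
$$
In the first case $z\notin\Lambda$ by \eqref{eq:avoid}, and $\Im\widetilde T=-H(z)<0$. In the second case Lemma \ref{lem:disc} and $p<q$ give
$$
\ee^{\Re y}>1>\frac{\sinc(q\Im y)}{\sinc(p\Im y)},
$$
which means that $\Im W(y)>0$. Thus $d\in\mathcal O$ and $\Im\widetilde T=-h\leq0$.

At a point with $\Im y=0$ we have $y>0$, again by Lemma \ref{lem:disc}, so that $W(y)>1$ and $W'(y)>0$. Nearby, $\arg z-\w$ has the sign of $\Im y$. By \eqref{eq:jump}, $\widetilde T$ extends holomorphically across such a point. Close to the segment $(-\rho,1)$ we have $\Im y<0$. Therefore $\widetilde T/N$ continues $\Da$, and reflection gives the lower half-disc.
\qed

\subsection{Positivity of the coefficients}

\begin{lemma}\label{lem:cheb}
Let $\rho>1$, and let $g(u)=\sum_{n\geq1}g_nu^n$ be holomorphic in $\{|u|<\rho\}\setminus[1,\rho)$ and real on $(-\rho,1)$, with $\Im g\geq0$ for $\Im u>0$. If $g_1>0$, $g_2>0$ and $\rho^2g_3\geq3g_1$, then $g_n>0$ for all $n\geq1$.
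\end{lemma}
\proof
The map $x=\frac12(u/\rho+\rho/u)$ sends the slit disc onto the complement of $I=[-1,\frac12(\rho+1/\rho)]$ in the Riemann sphere, and the upper half-disc onto the lower half-plane. By (b) there is a positive measure $\mu$ such that
$$
g(u)=\int_I\frac{(u/\rho)\,d\mu(t)}{1-2tu/\rho+u^2/\rho^2}.
$$
Hence $b_n:=\rho^ng_n=\int_IP_n\,d\mu$, where $P_n$ is the Chebyshev polynomial with $P_n(\cos\phi)=\sin n\phi/\sin\phi$. We have $P_n\leq n$ on $[-1,1]$ and $P_n\geq n$ on $[1,\infty)$. Therefore, for $t\geq-1$ and $n\geq2$,
$$
P_{n+2}-2P_n+P_{n-2}=4(t^2-1)P_n\geq4n(t^2-1)=n(P_3-3P_1).
$$
Integrating, and setting $b_0=0$, we get $b_{n+2}-2b_n+b_{n-2}\geq n(b_3-3b_1)\geq0$. Since $b_2>b_0$ and $b_3>b_1>0$, both the even and the odd subsequence of $(b_n)$ are increasing.
\qed

\bigskip
\noindent{\it Proof of Theorem \ref{theo:ecc}.}
The case $\al\geq-1$ is Proposition \ref{prop:moment}.

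Let $-2<\al<-1$. By \eqref{eq:c123},
$$
\frac{c_3}{c_1}-\frac3{\rho^2}=\frac{\eps^2(3213-2934\eps+253\eps^2)}{103680}>0 .
$$
By Proposition \ref{prop:disc}, Lemma \ref{lem:cheb} applies to $g=(\Da-\Dc)/(\al-1)$. Hence all the $c_n$ are positive, and the series converges for $|u|<1$.

In this range $(c_n)$ is not a moment sequence on $[0,1]$. To see this, note from \eqref{eq:R} that $\Re y\to+\infty$ as $\Re d\to\infty$, and $\Re y\to-\infty$ as $d\to i\pi/q$. Given the signs of $\Im y$ on the sides of $\Sigma$, the argument principle provides a zero $d_*\in\Sigma$ of $y$. By (c), each component of $\{d\in\Sigma:\Im y<0\}$ reaches the left or the bottom side of $\Sigma$, away from $i\pi/q$. If $(c_n)$ were a moment sequence, $\Da$ would extend holomorphically to $\C\setminus[1,\infty)$, and the extension would equal $T(z)/N$ on all these components. But $d_*$ is in the closure of their union, and $H(z)\to\infty$ as $d\to d_*$ because $z\to\ee^{i\w}$. This is a contradiction.

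Finally let $\al<-2$. Since $(\al-1)c_1>0$, the second derivative is positive for small $e$. By \eqref{eq:R} with $k>2$, $L$ is a positive constant times $R^{-1}+O(R^{-3})$, and $R^{-1}=(1-e)/(1+e)$. Lemma \ref{lem:radial} then gives, for some $c'>0$,
$$
\Da=\frac\pi2-c'(1-e)-\frac{c'}2(1-e)^2+o\big((1-e)^2\big),\qquad e\to1 .
$$
So $\Da$ is not convex near $e=1$, and its second derivative changes sign.
\qed

\section{Appendix}

\subsection{Computation of $c_1,c_2,c_3$}\label{sec:coeff}

By analyticity in $\al$ it is enough to take $\al=-k<0$. Stirling's series in \eqref{eq:mellin} gives, as $\sigma\to+\infty$,
$$
\sigma F(\sigma)=\pi\sqrt{2/q}\;\exp\big(B_1\sigma^{-1}+B_3\sigma^{-3}+O(\sigma^{-5})\big),
$$
where
$$
B_1=\frac1{12q}-\frac1{12}-\frac1{24p},\qquad B_3=\frac1{360}-\frac1{360q^3}+\frac7{2880p^3}.
$$
Since $F$ is the Laplace transform of $T(\ee^\tau)$, Watson's lemma yields
$$
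\frac{\Da}{\Dc}=1+B_1\tau+\frac{B_1^2}4\tau^2+\Big(\frac{B_3}6+\frac{B_1^3}{36}\Big)\tau^3+O(\tau^4),\qquad\tau=\log z .
$$
From \eqref{eq:param} and $\log S(d)=d^2/6-d^4/180+d^6/2835+O(d^8)$ we get
$$
\tau=pq\Big(\frac{d^2}2-\frac{(1-pq)\,d^4}{36}+\frac{(1-pq)^2d^6}{405}\Big)+O(d^8).
$$
Insert $d=(k+2)\artanh e$ and $k=2-\eps$. With $\varsigma=\eps(6-\eps)$ this becomes
$$
\frac\tau k=u+\frac\varsigma{18}u^2+\Big(\frac13-\frac{2\varsigma}{45}+\frac{2\varsigma^2}{405}\Big)u^3+O(u^4).
$$
Moreover
$$
B:=kB_1=\frac{\eps(\eps-3)}{24},\qquad k^3B_3=-\frac B{120}\big(240-228\eps+87\eps^2-15\eps^3+\eps^4\big).
$$
Hence $(\al-1)c_1=B\Dc$ and
$$
\frac{c_2}{c_1}=\frac\varsigma{18}+\frac B4,\qquad \frac{c_3}{c_1}=\frac13-\frac{2\varsigma}{45}+\frac{2\varsigma^2}{405}+\frac{B\varsigma+B^2}{36}+\frac{k^3B_3}{6B},
$$
which is \eqref{eq:c123}.

\subsection{Proof of Lemma \ref{lem:top}}\label{sec:top}

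Put $a=\pi-\w=q\delta$, $t=\kappa\xi$ and $v=\ee^{-2t}$. By \eqref{eq:top}, $\eta:=\Im y=b(v)$, and $0<\eta<b(1)=\frac\pi2-\delta$. We repeatedly use that $(1-\ee^{-c\xi})/c$ decreases in $c>0$.

\paragraph{Bounds for $\varphi$}
We have $b'(x)=\sin2\delta/|1-x\ee^{2i\delta}|^2$, so $(1-x)^2b'(x)$ is decreasing. Thus $b$ is a concave function of $x/(1-x)$ which vanishes at $0$ with slope $\sin2\delta\leq2\delta$. Let $X_1=(\ee^{2t}-1)^{-1}$ and $X_2=(\ee^{2t/p}-1)^{-1}$. Then \eqref{eq:top} gives
\begin{equation}\label{eq:phi}
0<\varphi\leq\eta\,(p-X_2/X_1),\qquad \eta\leq2\delta X_1 .
\end{equation}
First, by the convexity of $x\coth x$ and $t/p>2t$,
$$
\varphi\leq2\delta(pX_1-X_2)=a\Big(1-\frac{(t/p)\coth(t/p)-t\coth t}{t/p-t}\Big)\leq a(1-\tanh t).
$$
Hence $\varphi<a$, and
\begin{equation}\label{eq:b1}
a-\varphi\geq\varphi\,\frac{1-v}{2v}.
\end{equation}
Second, $X_2/X_1=\ee^{-2\xi}(1-\ee^{-k\xi})/(1-\ee^{-(k+2)\xi})\geq p\ee^{-2\xi}$. So \eqref{eq:phi} gives $\varphi\leq p\eta(1-\ee^{-2\xi})\leq q\eta(1-v)$. As $q(\frac\pi2-\delta)=\pi(\kappa-\frac12)/(1+\kappa)\leq\frac\pi4$, we obtain
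\begin{equation}\label{eq:b2}
\varphi\leq\frac\pi4(1-v),\qquad a+\varphi\leq q\delta+q\eta\leq\frac{q\pi}2\leq\frac\pi3 .
\end{equation}

\paragraph{Bound for $s$}
By \eqref{eq:R}, $\ee^y=\kappa(\ee^{2\xi}-1)/(1-v\ee^{2i\delta})$. Since $|1-v\ee^{2i\delta}|\cos\eta\geq1-v\geq\kappa(1-\ee^{-2\xi})$, we have $\ee^{\Re y}\leq\ee^{2\xi}\cos\eta$. On the other hand $W(y)=\ee^{s+i\varphi}$ has positive imaginary part, so
$$
\ee^{\Re y}>\frac{\sinc q\eta}{\sinc p\eta}\geq1-\frac{2\eta^2}{27}\geq\cos\frac\eta2\geq(\cos\eta)^{1/4}.
$$
Together these inequalities give $\cos\frac\eta2\geq\ee^{-2\xi/3}$ and $-\frac23\xi\leq\Re y\leq2\xi$. The two terms of $W(y)$ have arguments that differ by $\eta$, hence
$$
\cos\frac\eta2\leq W(\Re y)\cos\frac\eta2\leq\ee^s\leq W(\Re y)\leq\max\{\ee^{p\Re y},\ee^{-q\Re y}\}.
$$
As $p>\frac13$, we conclude that
\begin{equation}\label{eq:b3}
|s|\leq2p\xi=2qt .
\end{equation}

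\paragraph{Comparison of the Green functions}
The strip has width $\pi q$, and
\begin{align*}
G_*(s,\w+\varphi)&=\frac12\log\Big(1+\frac{2\sin\delta\,\sin((a-\varphi)/q)}{\cosh(s/q)-\cos(\varphi/q)}\Big),\\
G(\ee^{s+i\varphi},\ee^{i\w})&=\frac12\log\Big(1+\frac{2\sin a\,\sin\varphi}{\cosh s+\cos(a+\varphi)}\Big).
\end{align*}
By concavity, $\sin((a-\varphi)/q)\geq(1-\varphi/a)\sin\delta$ and $\sin\delta\geq2a/(\pi q)$. With \eqref{eq:b1} and \eqref{eq:b2} this gives
$$
\sin\delta\,\sin\frac{a-\varphi}q\,\big(\cosh s+\cos(a+\varphi)\big)\geq\frac{a\varphi(1-v)}{q^2v}\cdot\frac3{\pi^2}.
$$
By \eqref{eq:b3} and \eqref{eq:b2},
\begin{align*}
\sin a\,\sin\varphi\,\Big(\cosh\frac sq-\cos\frac\varphi q\Big)&\leq a\varphi\Big(2\sinh^2t+\frac{\varphi^2}{2q^2}\Big)\\
&\leq\frac{a\varphi(1-v)}{q^2v}\Big(\frac{q^2}2+\frac{\pi^2}{32}\,v(1-v)\Big).
\end{align*}
The last bracket is at most $\frac29+\frac{\pi^2}{128}<0.3<\frac3{\pi^2}$, and the lemma follows.
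\qed

\subsection{Proof of Lemma \ref{lem:disc}}\label{sec:disc}

Write $qd=\xi+i(\pi-\psi)$ with $\xi>0$ and $0<\psi<\pi$, and set $\zeta=\xi+i\psi=\varrho\,\ee^{i\chi}$. Then $1/|u|=|\tanh(\zeta/2)|^2$. From \eqref{eq:R},
$$
\bar y=Y-\log(1+X),\qquad Y=(1+\kappa)\zeta+\log\frac{S(\zeta)}{S(\kappa\zeta)},\qquad X=\frac{1-\ee^{-2i\delta}}{\ee^{2\kappa\zeta}-1}.
$$
Here $\log(1+X)$ is the principal value, and $\Im Y>(1+\kappa)\psi$ because $A(\zeta)>A(\kappa\zeta)$.

\paragraph{Consequences of $\Im y\geq0$}
The assumption gives $(1+\kappa)\psi<\arg(1+X)<\pi$. Thus $2\kappa\psi<\pi$, and $\ee^{2\kappa\zeta}-1$ lies in the upper half-plane. Its argument is at least $2\kappa\psi$, and it is also at least $\chi$, since it equals $\chi+\kappa\psi+A(\kappa\zeta)$. As $\Im X>0$, we obtain
\begin{equation}\label{eq:argX}
(1+\kappa)\psi<\arg(1+X)<\arg X\leq\frac\pi2-\delta-\max\{2\kappa\psi,\chi\}.
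\end{equation}
It follows that $\Im y<\pi/2$, that $\xi>\varrho\sin\delta$, and that $\psi<\frac\pi2\cdot\frac{2\kappa-1}{1+3\kappa}\leq\frac\pi8$.

\paragraph{Consequences of $\Re y\leq0$}
Assume in addition that $\Re y\leq0$. We must show that $|u|\geq\rho$. We claim that
\begin{equation}\label{eq:X}
|X|\geq(1+\kappa)\varrho\,\exp\Big(\frac{1+\kappa}2\varrho\sin\delta\Big).
\end{equation}
If $\psi\leq\xi$, the product formula shows that $|S(c\zeta)|$ increases with $c>0$. Then $|1+X|\geq\ee^{\Re Y}\geq\ee^{(1+\kappa)\xi}>1$, and \eqref{eq:argX} gives
$$
|X|\geq|\ee^{(1+\kappa)\zeta}-1|\geq(1+\kappa)\varrho\,\ee^{(1+\kappa)\xi/2}.
$$
If $\psi>\xi$, then $\chi>\pi/4$ and $\varrho<\sqrt2\,\pi/8<1$. By \eqref{eq:argX},
$$
(1+\kappa)\varrho\sin\chi<\Im X\leq|X|\cos(\delta+\chi)\leq|X|\,(1-\sin\delta)\sin\chi ,
$$
so $|X|\geq(1+\kappa)\varrho\,\ee^{\sin\delta}$. This proves \eqref{eq:X} in both cases.

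Next, $|\sinh\kappa\zeta|^2=\sinh^2\kappa\xi+\sin^2\kappa\psi$ gives $|S(\kappa\zeta)|\geq\sinc(\pi/8)>0.97$. Inserting this and \eqref{eq:X} into the identity $2\sin\delta=|X|\cdot2\kappa\varrho\,\ee^{\kappa\xi}|S(\kappa\zeta)|$, we find
\begin{equation}\label{eq:key}
0.97\,\kappa(1+\kappa)\,\varrho^2\exp\Big(\frac{1+3\kappa}2\varrho\sin\delta\Big)\leq\sin\delta .
\end{equation}
Since $|\tanh(\zeta/2)|\leq\tan(\varrho/2)$ for $\varrho<\pi$, it suffices to prove that $\varrho\leq\varrho_0(\eps):=2\arctan\rho^{-1/2}$.

\paragraph{The case $\eps\leq1/4$}
Here $\kappa\geq7/8$, and \eqref{eq:key} with $\sin\delta\leq\pi\eps/2$ gives $\varrho^2<\eps\leq\frac14$. Hence $\tan^2(\varrho/2)<0.27\,\eps<\eps/\sqrt{12}\leq1/\rho$.

\paragraph{The case $\eps\geq1/4$}
Using $\exp x\geq2.718\,x$ in \eqref{eq:key}, we get
$$
\varrho^3\kappa(1+\kappa)(1+3\kappa)<0.76 .
$$
The function $1/\rho=\sqrt{\eps(1+\eps)/60}$ is concave in $\eps$, hence so is $\varrho_0$. As $\kappa=1-\eps/2$, the product $\varrho_0^3\,\kappa(1+\kappa)(1+3\kappa)$ is log-concave, and its minimum on $[\frac14,1]$ is attained at an end point. At $\eps=\frac14$ we have $\varrho_0>0.52$ and the product exceeds $0.83$. At $\eps=1$ we have $\varrho_0>0.8$ and the product exceeds $0.96$. Therefore $\varrho<\varrho_0$.
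\qed

\end{document}
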